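\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tSp}{\operatorname{\widetilde{Sp}}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HQ}{\operatorname{HQ}}
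\newcommand{\loopp}{\mathit{loop}}

\begin{document}

\title[Pseudo-Rotations and Long Quantum Products]{Pseudo-Rotations and
Long Quantum Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of \c Cineli, Ginzburg and G\"urel:
a Hamiltonian pseudo-rotation of a closed weakly monotone symplectic
manifold, subject to conditions on the linearized flow at one fixed
point, gives rise to long non-zero products in quantum homology. The
combinatorial part of the proof consists in following the rotation
numbers of the iterates modulo an integer $N$ rather than modulo one.
The Floer-theoretic part rests on a single energy identity. The toric
and four-dimensional refinements of the theorem follow in a few lines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

We give a short proof, in full generality, of the main theorem of
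\cite{CGG}, which detects a deformation of the quantum product from the
linearized flow of a Hamiltonian pseudo-rotation at one fixed point.

The background for that theorem is the Conley conjecture. On a large
class of closed symplectic manifolds, no Hamiltonian diffeomorphism has
only finitely many periodic points; see \cite{GG}. The Chance--McDuff
conjecture predicts that every exception has non-trivial
Gromov--Witten invariants. McDuff \cite{McD} confirmed this for
manifolds with Hamiltonian circle actions. \c Cineli, Ginzburg and
G\"urel \cite{CGG} did so for pseudo-rotations satisfying what they
call Condition A and one of Conditions B1 and B2, by exhibiting
non-zero quantum products too long to be classical. Their method was
later applied to toric pseudo-rotations in \cite{Ba}.

A second line of work uses quantum Steenrod operations and needs no
conditions of this kind. It begins with \cite{Sh1,Sh2,CGG2} and has
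recently been extended to all closed symplectic manifolds in
\cite{BSWX}. Its consequences for the ordinary quantum product are
studied in \cite{Re}. These results rely on equivariant Floer theory,
and they do not assert the existence of long products with constrained
degrees. For that statement we know of no proof other than the
original one.

We keep the basic idea of \cite{CGG}: when its index is zero, the
zero-energy pair-of-pants curve from the iterates
$\bx^{k_1},\ldots,\bx^{k_r}$ of an orbit to $\bx^{k_1+\ldots+k_r}$
forces their product to be non-zero. Most of the work in \cite{CGG}
goes into choosing the $k_i$. There one first finds a choice of index
zero, called an extremal partition, and then modifies it to correct the
degrees of the factors. The modification is done by approximating loops
in $\tSp(2n)$ under Condition B1, and by a separate argument with
geodesics and arithmetic progressions under Condition B2.

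Here the $k_i$ are chosen once. Let $\lambda\in\R^n$ be the vector of
rotation numbers of $\bx$. The curve has index zero when the fractional
parts of the vectors $k_i\lambda$ add up without carrying, and the
degrees modulo $2N$ are determined by the integer parts modulo $N$.
Both requirements are therefore open conditions on the points
$k_i\lambda$ of the torus $\R^n/N\Z^n$, and it suffices to meet them in
the closed subgroup generated by $\lambda$. Conditions B1 and B2 both
serve only to put into this subgroup an integer vector whose coordinate
sum is not divisible by $N$. The sphere already shows the mechanism;
cf.\ \cite[Example 1.1]{CGG}.

\begin{Example}[The two-sphere]
Let $\bx$ be a pole of an irrational rotation of $S^2$, so that $N=2$.
The class $[\bx^k]\in\HQ_*(S^2)$ has degree
$2+2\lfloor k\lambda\rfloor$. Choose $k$ so that $k\lambda$ lies in
$(1,\,1+1/r)$ modulo $2$. The integer part of $k\lambda$ is odd, so
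$[\bx^k]$ is a multiple of the point class. The fractional part is less
than $1/r$, so $r$ copies of it add up without carrying, and
$[\bx^k]^r\neq 0$. Hence the point class is not nilpotent.
\end{Example}

We also give a direct proof of the Floer-theoretic step. Following
Seidel \cite{Se}, we take the domain to be a branched cover of the
cylinder; see also \cite{AS}. The idea of proving regularity by an
energy argument is also from \cite{Se}, and goes back to the case of
cylinders in \cite[Sect.\ 2.3]{Sa}. In \cite{CGG} it is adapted by
making the orbit constant and passing to Lagrangian Floer theory. We
need neither reduction, since one identity shows that the curve is
unique and, expanded to second order, that it is regular. Expressing
the index of a branched cover through integer parts is familiar from
embedded contact homology; see \cite[Sect.\ 1.2]{HT}.

The results are stated in Section \ref{sec:results}. Section
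\ref{sec:prelim} collects the standard facts that we use; no result of
\cite{CGG} is among them. The proof of the main theorem occupies
Sections \ref{sec:energy} and \ref{sec:main-pf}, and the refinements
are derived in Section \ref{sec:ref-pf}.

\section{Main results}
\label{sec:results}

Let $(M^{2n},\omega)$ be a closed symplectic manifold, weakly monotone
in the sense of \cite{HS}. Floer homology and the quantum homology
$\HQ_*(M)$ are taken over a commutative unital ground ring $\F\neq 0$.
We write $*$ for the quantum product and $|\alpha|$ for the degree,
with $|[M]|=2n$. Let $\varphi$ be the time-one map of a Hamiltonian
$H\colon S^1\times M\to\R$, where $S^1=\R/\Z$. As usual in this
context, all periodic orbits are contractible, and fixed points are
identified with one-periodic orbits.

\subsection{Definitions}
\label{sec:def}

The notions below are those of \cite[Sect.\ 2]{CGG}, written in
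coordinates.

\begin{Definition}[Pseudo-rotations]
We call $\varphi$ a \emph{pseudo-rotation} if, for every $k\in\N$, the
iterate $\varphi^k$ is non-degenerate and its Floer complex over $\F$
has zero differential.
\end{Definition}

Let $\bx$ be a capped one-periodic orbit of a pseudo-rotation, and let
$\Phi\in\tSp(2n)$ be the linearized flow along $\bx$. Suppose that $x$
is \emph{elliptic}, i.e., the spectrum of $\Phi(1)$ lies on the unit
circle. Without changing this spectrum, one can deform $\Phi$ to a path
$$
R_\lambda(t)=\operatorname{diag}\big(e^{2\pi\sqrt{-1}\lambda_1t},
\ldots,e^{2\pi\sqrt{-1}\lambda_nt}\big),\quad t\in[0,\,1];
$$
see Lemma \ref{lem:index}. We fix such a $\lambda\in\R^n$ and call it
the \emph{rotation vector} of $\bx$. Its coordinates are irrational,
since all iterates are non-degenerate. The \emph{base group} $\Gamma$
is the closure of $\{k\lambda\mid k\in\N\}$ in $\T^n=\R^n/\Z^n$. Up to
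the order of the coordinates, it depends only on $x$.

For $v\in\R^n$, set
$$
\sigma(v)=v_1+\ldots+v_n.
$$
The \emph{Maslov class} of a loop $\gamma$ in $\Gamma$ is
$\mu_\Gamma(\gamma)=\sigma(m)$, where $m\in\Z^n$ is the increment of a
lift of $\gamma$ to $\R^n$. Next, let $Q=(-1/2,\,1/2)^n$ and write
\begin{equation}
\label{eq:loop}
k\lambda=m+w,\quad m\in\Z^n,\quad w\in Q.
\end{equation}
Then $R_{k\lambda}$ is the product of the loop $R_m$ and the short
rotation $R_w$, and the \emph{loop part} of $\Phi^k$ is
$\loopp(\Phi^k)=2\sigma(m)$. Convex neighborhoods of $0\in\T^n$ are
taken in the same chart $Q$.

\begin{Definition}[Conditions A, B1 and B2]
Let $r,N\in\N$.
\begin{itemize}
\item \emph{Condition A} holds if there are vectors
$a_1,\ldots,a_r\in(0,\,1)^n$ which project to points of $\Gamma$ and
satisfy $a_1+\ldots+a_r\in(0,\,1)^n$.
\item \emph{Condition B1} holds if $N\nmid\mu_\Gamma(\gamma)$ for some
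loop $\gamma$ in $\Gamma$.
\item \emph{Condition B2} holds if $\Gamma$ is connected and there are
$k\in\N$ and a convex neighborhood $V$ of $0\in\T^n$ such that
$V\cap\Gamma$ is connected, $k\lambda$ projects into $V$, and
$2N\nmid\loopp(\Phi^k)$.
\end{itemize}
\end{Definition}

\subsection{Long quantum products}

Our goal is the following result.

\begin{Theorem}[{\cite[Thm.\ 2.11]{CGG}}]
\label{thm:main}
Let $r,N\in\N$, and let $x$ be an elliptic fixed point of a
pseudo-rotation of $M$. Suppose that Condition A holds for $x$, and
that either Condition B1 holds or Condition B2 holds for some capping
of $x$. Then $\HQ_*(M)$ contains classes $\alpha_1,\ldots,\alpha_r$ of
even degree with
$$
\alpha_1*\ldots*\alpha_r\neq 0
\quad\text{and}\quad
|\alpha_i|\not\equiv 2n \pmod{2N}\ \text{ for every } i.
$$
\end{Theorem}

The integer $N$ is arbitrary here. In the main application it is the
minimal Chern number of $M$, which is finite in the presence of a
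pseudo-rotation by \cite{GG}.

\begin{Corollary}[{\cite[Cor.\ 2.12]{CGG}}]
\label{cor:main}
If, in Theorem \ref{thm:main}, $N$ is the minimal Chern number and
$r>n$, then the quantum product differs from the intersection product.
\end{Corollary}

\begin{proof}
All degrees in the Novikov ring are multiples of $2N$. Hence each
$\alpha_i$ is a combination of homology classes of degree at most
$2n-2$, and any $n+1$ such classes have zero intersection product.
\end{proof}

\subsection{Two refinements}

The same proof gives the other two principal results of \cite{CGG}. In
both of them $N$ is the minimal Chern number and $\Gamma$ is the base
group of an elliptic fixed point of a pseudo-rotation of $M$.

\begin{Theorem}[{\cite[Thm.\ 2.17]{CGG}}]
\label{thm:toric}
If $\Gamma=\T^n$, then for each $r\in\N$ some class
$\alpha\in\HQ_{2n-2}(M)$ satisfies $\alpha^r\neq0$.
\end{Theorem}

When $n=2$ and $\dim\Gamma=1$, the identity component of $\Gamma$ has
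direction $(p,q)$ for coprime integers $p>0$ and $q\neq 0$. Its
\emph{slope} is $q/p$.

\begin{Theorem}[{cf.\ \cite[Thm.\ 2.19]{CGG}}]
\label{thm:dim4}
Let $n=2$, $N\geq2$ and $\dim\Gamma=1$. Then the quantum product
differs from the intersection product, except possibly when
$q/p\in\{-1,-2,-1/2\}$, or when $p,q\in\{1,2,3\}$ and $N\mid p+q$.
\end{Theorem}

The positive exceptional slopes are $1,\,3,\,1/3$ for $N=2$ and
$2,\,1/2$ for $N=3$, exactly as in \cite{CGG}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and the index of iterates}

We use the sign conventions of \cite{CGG}. Thus $i_{X_H}\omega=-dH$,
and a $k$-periodic orbit $y$ with capping $A$ has action
$$
\CA(\by)=-\int_A\omega+\int_0^kH_t(y(t))\,dt.
$$
The iterate $\bx^k$ is capped by composing the capping of $\bx$ with a
degree $k$ map of the disk, so $\CA(\bx^k)=k\CA(\bx)$. The
Conley--Zehnder index $\mu$ equals $n$ at a non-degenerate maximum of a
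$C^2$-small autonomous Hamiltonian. We identify $\R^{2n}$ with $\C^n$
so that in each factor the path $e^{2\pi\sqrt{-1}ct}$, $t\in[0,\,1]$,
has index $2\lfloor c\rfloor+1$ for $c\notin\Z$. (The opposite choice
would replace $\lambda$ by $-\lambda$, which affects none of the three
conditions.)

The next lemma is standard; cf.\ \cite{Lo,SZ}. Integer parts of vectors
are taken coordinatewise.

\begin{Lemma}
\label{lem:index}
An elliptic capped one-periodic orbit $\bx$ of a pseudo-rotation has a
rotation vector $\lambda$, and
\begin{equation}
\label{eq:index}
\mu\big(\bx^k\big)=n+2\sigma\big(\lfloor k\lambda\rfloor\big)
\quad\text{for all } k\in\N.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Phi(1)=Se^Z$ be the Jordan decomposition in $\Sp(2n)$, with $S$
semi-simple and $Z$ nilpotent. The path $Se^{\tau Z}$, $\tau\in[0,\,1]$,
has constant spectrum. The powers of $S$ are bounded, so $S$ is
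conjugate, in the connected group $\Sp(2n)$, to a diagonal unitary
matrix. Every lift of such a matrix to $\tSp(2n)$ has the form
$R_\lambda$, because diagonal loops generate $\pi_1(\Sp(2n))$. This
gives the deformation of $\Phi$ to $R_\lambda$. All iterates stay
non-degenerate along it, and so $\mu(\Phi^k)=\mu(R_{k\lambda})$.
\end{proof}

\subsection{Floer homology and the product}
\label{sec:floer}

The Floer complex $\CF_*(\varphi^k)$ is generated by the capped
$k$-periodic orbits of $H$ and graded by $\mu$. It is free of finite
rank over the Novikov ring, and there is a canonical isomorphism
\begin{equation}
\label{eq:PSS}
\HF_*\big(\varphi^k\big)\cong\HQ_{*+n}(M).
\end{equation}
For a pseudo-rotation, $\bx^k$ therefore defines a class
$[\bx^k]\in\HQ_*(M)$ of degree $n+\mu(\bx^k)$.

The vanishing of the differential does not depend on the almost complex
structure or on the small perturbation of $H$ used to define it.
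Indeed, a homotopy equivalence from a complex with zero differential
has a left inverse. Between free modules of equal finite rank over a
commutative ring, it is then an isomorphism.

To describe the product, let $k=k_1+\ldots+k_r$ with $k_i\in\N$, choose
distinct points $z_1,\ldots,z_r\in\C$, and set
$\Sigma=\C\setminus\{z_1,\ldots,z_r\}$. The formula
$$
e^{2\pi(s+\sqrt{-1}t)}=(z-z_1)^{k_1}\cdots(z-z_r)^{k_r}
$$
defines a holomorphic branched covering
$(s,t)\colon\Sigma\to\R\times S^1$. For a fixed large $s_0$, the region
$|s|\geq s_0$ consists of $r$ input ends
$(-\infty,\,-s_0]\times\R/k_i\Z$ and one output end
$[s_0,\,\infty)\times\R/k\Z$. Sobolev norms refer to a conformal metric
on $\Sigma$ which is cylindrical on the ends.

A smooth map $u\colon\Sigma\to M$ \emph{connects} capped orbits
$\bx_1,\ldots,\bx_r$ to $\by$ if it converges to these orbits on the
ends, exponentially with its derivatives, and attaching the cappings of
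the $\bx_i$ to $u$ gives the capping of $\by$.

Fix a generic compatible almost complex structure $J$ on $M$ and the
metric $\omega(\cdot,J\cdot)$. Let $K$ be a one-form on $\Sigma$ with
values in $C^\infty(M)$. We call $K$ \emph{admissible} if on each end
it equals $F_t\,dt$, where the Hamiltonian $F$ has the period of that
end, has the same orbits of that period as $H$, and agrees with $H$ to
second order along them. For example, $K_0=H_t\,dt$ is admissible.
Denote by $\CM_K$ the space of maps connecting $\bx_1,\ldots,\bx_r$ to
$\by$ and solving
$$
\big(du-X_K(u)\big)^{0,1}=0.
$$
We use the following foundational facts, valid whenever the iterates of
$\varphi$ are non-degenerate; see \cite{HS,PSS,Sa} and
\cite[Chaps.\ 8 and 12]{MS}.

\begin{itemize}
\item[(F1)] \emph{Index.} The linearization $D\colon W^{1,p}\to L^p$,
$p>2$, of the equation at a solution is Fredholm of index
$\sum_i(\mu(\bx_i)-n)-(\mu(\by)-n)$. Elements of $\ker D$ are smooth
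and decay exponentially with their derivatives.

\item[(F2)] \emph{Product.} There are admissible forms $K$ arbitrarily
$C^\infty$-close to $K_0$ which are regular in the sense of Floer
theory. For such $K$, the signed count of solutions of index zero
defines a chain map
$$
\CF_*\big(\varphi^{k_1}\big)\otimes\ldots\otimes
\CF_*\big(\varphi^{k_r}\big)\to\CF_*\big(\varphi^k\big),
$$
which induces the $r$-fold quantum product under \eqref{eq:PSS}.

\item[(F3)] \emph{Energy.} For $u\in\CM_K$, the energy
$\frac12\|du-X_K(u)\|_{L^2}^2$ differs from
$\sum_i\CA(\bx_i)-\CA(\by)$ by at most $\int_\Sigma\max_M|\Omega_K|$.
Here $\Omega_K$ is the curvature of $K$. It depends continuously on the
one-jet of $K$, vanishes on the ends, and vanishes identically for
$K=K_0$.

\item[(F4)] \emph{Compactness.} If admissible forms $K_\nu$ converge to
$K_0$ in $C^\infty$ and the energies of $u_\nu\in\CM_{K_\nu}$ tend to
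zero, then a subsequence of $u_\nu$ converges in $W^{1,p}$ to a point
of $\CM_{K_0}$. This is the Gromov--Floer compactness theorem in the
case where no energy is available for bubbling or breaking.
\end{itemize}

\section{From the energy identity to the quantum product}
\label{sec:energy}

This section contains all of the symplectic topology in the argument.
We give a direct proof of the following statement; cf.\
\cite[Thm.\ 4.12]{CGG}.

\begin{Proposition}
\label{prop:product}
Let $\bx$ be a capped one-periodic orbit of a pseudo-rotation, and let
$k=k_1+\ldots+k_r$. If
\begin{equation}
\label{eq:additive}
\mu\big(\bx^k\big)-n=\sum_{i=1}^r\Big(\mu\big(\bx^{k_i}\big)-n\Big),
\end{equation}
then $[\bx^{k_1}]*\ldots*[\bx^{k_r}]\neq0$.
\end{Proposition}

\begin{proof}
Consider maps $u$ connecting $\bx^{k_1},\ldots,\bx^{k_r}$ to $\bx^k$.
One of them is $u_0=x\circ t$: with the input cappings attached, it is
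the capping of $\bx$ composed with a degree $k$ map of the disk. Set
$Y(u)=du-X_{H_t}(u)\,dt$, so that $Y(u_0)=0$. We claim that every such
$u$, whether or not it is a solution, satisfies
\begin{equation}
\label{eq:identity}
\|Y(u)\|_{L^2}^2=2\,\big\|Y(u)^{0,1}\big\|_{L^2}^2 .
\end{equation}
Indeed, away from the finitely many branch points, $(s,t)$ are
conformal coordinates. Put $a=\partial_su$ and
$b=\partial_tu-X_{H_t}(u)$. The difference of the two integrands is
$$
\big(|a|^2+|b|^2-|a+Jb|^2\big)\,ds\wedge dt
=2\,\omega(a,b)\,ds\wedge dt
=2\Big(u^*\omega-d\big(H_t(u)\,dt\big)\Big).
$$
The last form is smooth on all of $\Sigma$. By Stokes' theorem, its
integral is $2\big(\sum_i\CA(\bx^{k_i})-\CA(\bx^k)\big)=0$. This proves
\eqref{eq:identity}.

\smallskip
\emph{Uniqueness.} If $u\in\CM_{K_0}$, then $Y(u)=0$ by
\eqref{eq:identity}. In particular $\partial_su=0$ on the ends, so
$u=u_0$ there. Along any path in $\Sigma$, the condition $Y(u)=0$ is an
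ordinary differential equation. Hence $u=u_0$ everywhere, and
$\CM_{K_0}=\{u_0\}$.

\smallskip
\emph{Regularity.} Let $\xi$ be a smooth compactly supported vector
field along $u_0$, and let $u_\epsilon=\exp_{u_0}(\epsilon\xi)$. Since
$Y(u_0)=0$, we have
$$
Y(u_\epsilon)=\epsilon\nabla\xi+O(\epsilon^2)
\quad\text{and}\quad
Y(u_\epsilon)^{0,1}=\epsilon D\xi+O(\epsilon^2),
$$
where $D$ is the linearized operator at $u_0$ and, in local coordinates
on $M$, $\nabla\xi=d\xi-dX_{H_t}(u_0)\xi\,dt$. Substituting
$u_\epsilon$ into \eqref{eq:identity} and comparing the coefficients of
$\epsilon^2$ gives
$$
\|\nabla\xi\|_{L^2}^2=2\,\|D\xi\|_{L^2}^2 .
$$
By density this holds for all $\xi\in W^{1,2}$, and so, by (F1), for
$\xi\in\ker D$. Such a $\xi$ thus satisfies $\nabla\xi=0$. On the ends
it is independent of $s$ and decays, so it vanishes there. Along paths
it solves a linear ordinary differential equation, so it vanishes
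everywhere. Hence $D$ is injective. Its index is zero by (F1) and
\eqref{eq:additive}, and therefore $D$ is invertible.

\smallskip
\emph{The count.} Take regular admissible forms $K_\nu\to K_0$. By the
implicit function theorem, there is a $W^{1,p}$-neighborhood of $u_0$
containing exactly one point of $\CM_{K_\nu}$ for all large $\nu$. By
(F3), the energy tends to zero uniformly on $\CM_{K_\nu}$. By (F4) and
uniqueness, $\CM_{K_\nu}$ then lies in this neighborhood for large
$\nu$, and so consists of one point. Thus $\bx^k$ has coefficient
$\pm1$ in the chain-level product of $\bx^{k_1},\ldots,\bx^{k_r}$. As
the differential vanishes, this non-zero chain is non-zero in homology,
and (F2) completes the proof.
\end{proof}

\section{Rotation vectors modulo \texorpdfstring{$N$}{N}}
\label{sec:modN}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:main-pf}

Fix $N\in\N$ and an elliptic capped orbit $\bx$ of a pseudo-rotation,
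with rotation vector $\lambda$. Consider the sets
$$
G=\overline{\N\lambda+N\Z^n}\ \subset\
L=\overline{\N\lambda+\Z^n}\ \subset\ \R^n .
$$
Both are closed subgroups, because the positive multiples of a point of
a torus are dense in a closed subgroup. The group $L$ is the preimage
of $\Gamma$. Its identity component $E$ is a linear subspace, as for
any closed subgroup of $\R^n$. We have
\begin{equation}
\label{eq:G}
L=G+\Z^n\quad\text{and}\quad E\subset G.
\end{equation}
The first holds because $G+\Z^n$ is a finite union of translates of
$G$, and hence closed. The second holds because $E=NE\subset NL\subset G$.

\begin{Lemma}
\label{lem:classes}
Let $m_i+a_i\in G$ for $i=1,\ldots,r$, where $m_i\in\Z^n$ and where the
vectors $a_i$ and their sum lie in $(0,\,1)^n$. Then there are classes
$\alpha_i\in\HQ_*(M)$ with
$$
\alpha_1*\ldots*\alpha_r\neq0
\quad\text{and}\quad
|\alpha_i|\equiv 2n+2\sigma(m_i)\pmod{2N}.
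$$
If the $r$ points $m_i+a_i$ coincide, the classes can be taken equal.
\end{Lemma}

\begin{proof}
By the definition of $G$, there are $k_i\in\N$ with
$k_i\lambda=m_i'+a_i'$, where $m_i'\in m_i+N\Z^n$ and $a_i'$ is as
close to $a_i$ as we wish. (If the points coincide, take the $k_i$
equal.) We may thus assume that the $a_i'$ and their sum lie in
$(0,\,1)^n$. Then $\lfloor k_i\lambda\rfloor=m_i'$ and
$\lfloor k\lambda\rfloor=\sum_i m_i'$ for $k=\sum_i k_i$. By
\eqref{eq:index}, condition \eqref{eq:additive} holds and
$\alpha_i=[\bx^{k_i}]$ has degree $2n+2\sigma(m_i')$. Now apply
Proposition \ref{prop:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cap $x$ as in Condition B2 if that condition is assumed, and
arbitrarily otherwise. In either case,
\begin{equation}
\label{eq:B}
\text{there exists } m\in G\cap\Z^n \text{ with } N\nmid\sigma(m).
\end{equation}
Under Condition B1, translate $\gamma$ so that it starts at $0$. Its
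lift starting at $0$ stays in $E\subset G$, and its end-point is the
required $m$. Under Condition B2, take $k\lambda=m+w$ as in
\eqref{eq:loop}. The lift of $V\cap\Gamma$ to $Q$ is a connected subset
of $L$ containing $0$ and $w$. Hence $w\in E\subset G$ and
$m=k\lambda-w\in G$, while $2\sigma(m)=\loopp(\Phi^k)$ is not divisible
by $2N$.

Let $a_1,\ldots,a_r\in L$ be given by Condition A. By \eqref{eq:G},
there are $m_i\in\Z^n$ with $m_i+a_i\in G$. Whenever $N\mid\sigma(m_i)$,
replace $m_i$ by $m_i+m$. Then $m_i+a_i\in G$ and $N\nmid\sigma(m_i)$
for all $i$, and Lemma \ref{lem:classes} gives the required classes.
\end{proof}

\begin{Remark}
Conditions B1 and B2 were used only through \eqref{eq:B}, which is
strictly weaker. For instance, let $\lambda=(c,\,1/d-c)$ with $c$
irrational and $d\geq2$ an integer. Then $E=\ker\sigma$ and $\Gamma$
has $d$ components, so both conditions fail. However,
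$(0,1)=d\lambda-(dc,-dc)\in G$, so \eqref{eq:B} holds for all $N\geq2$.
Condition A holds for $r<2d$, with $a_i=\big(1/(2d),\,1/(2d)\big)$.
\end{Remark}

\subsection{Proofs of Theorems \ref{thm:toric} and \ref{thm:dim4}}
\label{sec:ref-pf}

In both proofs the capping of $x$ is arbitrary, and we apply Lemma
\ref{lem:classes} to several copies of one point of $E\subset G$.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Here $E=\R^n$. Take $m_i=(-1,0,\ldots,0)$ and
$a_i=(\epsilon,\ldots,\epsilon)$ with $0<\epsilon<1/r$. We obtain a
class $\alpha$ with $\alpha^r\neq0$ and $|\alpha|\equiv2n-2\pmod{2N}$.
Multiplying $\alpha$ by a suitable monomial of the Novikov ring, which
is invertible, makes the degree exactly $2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim4}]
Here $E$ is the kernel of $\ell(v)=qv_1-pv_2$. Let $I$ be the image of
the square $(0,\,1/3)^2$ under $\ell$, so that $I=(-p/3,\,q/3)$ for
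$q>0$ and $I=((q-p)/3,\,0)$ for $q<0$. It suffices to find $m\in\Z^2$
with $-\ell(m)\in I$ and $N\nmid\sigma(m)$. Indeed, then $m+a\in E$ for
some $a\in(0,\,1/3)^2$. Lemma \ref{lem:classes} gives a class $\alpha$
of even degree with $|\alpha|\not\equiv4\pmod{2N}$ and $\alpha^3\neq0$,
and we conclude as in Corollary \ref{cor:main}.

Suppose that $I$ contains $1$ or $-1$, and choose $m\in\Z^2$ with
$-\ell(m)$ equal to this number. The vectors $m$ and $m+(p,q)$ have the
same image under $\ell$ and form a basis of $\Z^2$. Hence $\sigma$
cannot be divisible by $N$ on both, and one of them is as required.

Otherwise, either $q<0$ and $p+|q|\leq3$, or $p,q\in\{1,2,3\}$. In the
first case the slope is $-1$, $-2$ or $-1/2$. In the second case
$0\in I$, and $m=(p,q)$ is as required unless $N\mid p+q$.
\end{proof}

\end{document}
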